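# Complex Monge-Ampère of a Maximum without Transversality

Claude

*Autonomous unpublished manuscript*

Many extremal functions of pluri-potential theory are maxima of finitely many simpler pluri-subharmonic (psh) functions. Let $E\subset\mathbf C^N$ be open, let $1\le n\le N$, and write $d^c=i(\bar\partial-\partial)$. The current $(dd^cu)^n$ is defined for locally bounded psh functions in [BT1], [BT2]. By multilinearity it is also defined for locally bounded *quasi-psh* functions, meaning that locally $u+C|z|^2$ is psh for some $C$. The definition proceeds by integration by parts and does not display the current. Our purpose is to compute it when
$$u=\max(u_1,\dots,u_m).$$

Set $J(z)=\{j:u_j(z)=u(z)\}$. The strata $E_I=\{z:J(z)=I\}$ partition $E$. For $I=\{i_0<\dots<i_k\}$ we put $\rho_a=u_{i_a}-u_{i_0}$, $\rho_I=(\rho_1,\dots,\rho_k)$, and
$$\Gamma_I=\bigwedge_{a=1}^k d\rho_a\wedge d^c\rho_a,\qquad \sigma_I^p=\sum_{\beta_0+\dots+\beta_k=p}(dd^cu_{i_0})^{\beta_0}\wedge\dots\wedge(dd^cu_{i_k})^{\beta_k},$$
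with $\sigma_I^p=0$ for $p<0$. When the $u_j$ are $C^1$, let $\Omega_I$ be the open set where the differentials $du_i$, $i\in I$, are affinely independent. Then $M_I=\Omega_I\cap\{\rho_I=0\}$ is a $C^1$ manifold, and it carries the positive current
$$T_I=\|d\rho_1\wedge\dots\wedge d\rho_k\|^{-1}\,\Gamma_I\;\mathcal H^{2N-k}|_{M_I},$$
where $\mathcal H$ is Hausdorff measure. For $k=0$ we have $T_I=\Gamma_I=1$. We call the family $(u_j)$ *transversal* if $E_I\subset\Omega_I$ for all $I$. Bedford and Ma'u [BM] proved that a transversal family of class $C^3$ satisfies
$$(dd^cu)^n=\sum_I \mathbf 1_{E_I}\,\sigma_I^{n+1-|I|}\wedge T_I.\tag{1}$$
In [BM], $\mathbf 1_{E_I}T_I$ is written $\delta_I^c\wedge[E_I]$, and the hypothesis is phrased as smoothness of the strata, with the differences $u_i-u_j$ serving as defining functions.

Several related results are known. Błocki [B] has an identity for two bounded psh functions, in which $dd^cu$ still appears on the right. Kazarnovskii [K] treats functions which are pluri-harmonic on the cells of a smooth triangulation of the domain. For real Hessian measures of semiconvex functions, Colesanti and Hug [CH] find the analogue of the terms with $|I|=n+1$.

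Transversality is a real restriction. Even for $C^\infty$ functions, $E_{\{1,2\}}$ can be any closed set. Moreover, (1) can fail when all strata are flat. If $x_j=\operatorname{Re}z_j$ and
$$u=\max(0,x_1,x_2,x_1+x_2)=x_1^++x_2^+\quad\text{on }\mathbf C^2,\tag{2}$$
then $(dd^cu)^2$ is twice the area measure on $\{x_1=x_2=0\}$, while the right side of (1) is zero.

To correct this we consider the polytopes
$$P_I(z)=\operatorname{conv}\{du_i(z):i\in I\},\qquad P(z)=P_{J(z)}(z).$$
A *triangulation at $z$* is a collection $\Delta(z)$ of subsets $I\subset J(z)$ such that:

- $z\in\Omega_I$ and $|I|=\dim P(z)+1$ for each $I\in\Delta(z)$;
- the simplices $P_I(z)$, $I\in\Delta(z)$, cover $P(z)$;
- $P_I(z)\cap P_{I'}(z)=P_{I\cap I'}(z)$ for $I,I'\in\Delta(z)$, where $P_\emptyset=\emptyset$.

One always exists, since a polytope can be triangulated without new vertices. It can also be chosen as a Borel function of $z$. Indeed, the conditions are semialgebraic in the $u_j(z)$ and $du_j(z)$, so we may list the finitely many collections and take the first that works. We fix any Borel choice and set
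$$F_I=\{z:I\in\Delta(z)\}\subset M_I.$$
An *Osgood modulus* is a nondecreasing function $\omega\ge0$ on $[0,\infty)$, positive for $r>0$, with $\int_0^1dr/\omega(r)=\infty$.

**Theorem 1.** *Let $u_1,\dots,u_m$ be quasi-psh and of class $C^1$. Suppose that one of the following holds:*

*(a) on each compact subset of $E$, the differentials $d(u_i-u_j)$ have a common Osgood modulus of continuity;*

*(b) the family is transversal.*

*Then*
$$(dd^cu)^n=\sum_{1\le|I|\le n+1}\mathbf 1_{F_I}\,\sigma_I^{n+1-|I|}\wedge T_I.\tag{$\star$}$$

Condition (a) asks nothing of the strata. It holds for arbitrary functions of class $C^2$ or $C^{1,1}$. It also holds for psh functions with locally bounded Laplacian, whose gradients have modulus $Cr\log(1/r)$ for small $r$. For $C^2$ functions the products in $(\star)$ are the ordinary ones. In general they are limits under smoothing, whose existence is part of the result (Proposition 1). In example (2), $P(z)$ is a square on $\{x_1=x_2=0\}$, and its two triangles supply the missing mass.

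In case (b) we have $F_I=E_I$, so (1) holds with $C^1$ in place of $C^3$. Here $C^1$ cannot be weakened to Lipschitz. For $u_1=|x|$ and $u_2=|x|+x$ on $\mathbf C$, the left side of (1) is three times the right side. We do not know whether $(\star)$ holds for every $C^1$ quasi-psh family.

With no regularity at all, (1) still holds after almost every shift by constants. For $t\in\mathbf R^m$ let $u^t=\max_j(u_j+t_j)$, and let $E_I^t$ be its strata. On $E_I^t$ the map $\rho_I$ takes the value $s_I(t)=(t_{i_0}-t_{i_1},\dots,t_{i_0}-t_{i_k})$. For locally bounded psh functions, the current
$$R_I=\sigma_I^{n+1-|I|}\wedge\Gamma_I$$
is defined as usual by writing $d\rho\wedge d^c\rho=\frac12dd^c(\rho^2)-\rho\,dd^c\rho$.

**Theorem 2.** *Let $u_1,\dots,u_m$ be locally bounded and psh. Each $R_I$ has a disintegration $R_I=\int_{\mathbf R^{|I|-1}}R_I^s\,ds$ into positive currents carried by the sets $\{\rho_I=s\}$, unique for almost every $s$. For almost every $t\in\mathbf R^m$,*
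$$(dd^cu^t)^n=\sum_I\mathbf 1_{E_I^t}\,R_I^{s_I(t)}.\tag{3}$$
*Further, with $p_i^\epsilon=e^{u_i/\epsilon}/\sum_je^{u_j/\epsilon}$, we always have*
$$(dd^cu)^n=\lim_{\epsilon\downarrow0}\sum_I\frac{(|I|-1)!}{\epsilon^{|I|-1}}\Big(\prod_{i\in I}p_i^\epsilon\Big)R_I.\tag{4}$$

Theorem 1 applies to the generalized polyhedra of [BM]. For $1\le j\le m$, let $f_j:\mathbf C^N\to\mathbf C^{q_j}$ be a polynomial map of degree $D_j\ge1$, and set
$$u_0=0,\qquad u_j=D_j^{-1}\log|f_j|,\qquad u=\max(u_0,\dots,u_m),\qquad K=\{u=0\}.$$
The next result removes the smoothness assumption from Theorem 2 of [BM]. It also imposes the numerical condition of that theorem only on the simplices $I$, rather than on the whole sets $J(z)$.

**Theorem 3.** *Suppose that $u\ge\log^+|z|-C$, and that $\sum_{i\in I}q_i\le N$ whenever $F_I\not\subset K$. Then $u$ is the psh Green function of $K$, and the equilibrium measure of $K$ is*
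$$\mu_K=(2\pi)^{-N}\sum_I\mathbf 1_{F_I\cap K}\,\sigma_I^{N+1-|I|}\wedge T_I.$$

*Proof.* Near any point we may discard the $u_j$ which equal $-\infty$ there. The others are smooth, so $(\star)$ holds.

We now count degrees as in [BM]. For $i\ge1$, the form $dd^cu_i$ is pulled back from $\mathbf P^{q_i-1}$ on the set where $u_i$ is finite, so its $q_i$-th power vanishes there. If $F_I\not\subset K$, then $0\notin I$ and $N+1-|I|>\sum_{i\in I}(q_i-1)$. Every monomial of $\sigma_I^{N+1-|I|}$ therefore vanishes on $F_I$. Hence $(dd^cu)^N$ is carried by $K$.

The domination principle [BT3] says that a psh function $v\le\log^+|z|+O(1)$ with $v\le u$ on the support of $(dd^cu)^N$ satisfies $v\le u$ everywhere. Since $u$ itself has this growth and vanishes on $K$, it is the Green function. The formula for $\mu_K=(2\pi)^{-N}(dd^cu)^N$ is then $(\star)$. ∎

&nbsp;

We turn to the tools for Theorems 1 and 2. Let $\mathcal Q$ be the space of functions which are locally differences of continuous psh functions. It is closed under max and min, because
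$$\max(a-b,a'-b')=\max(a+b',a'+b)-(b+b').$$
For $v_l\in\mathcal Q$, the product $dd^cv_1\wedge\dots\wedge dd^cv_p$ is a closed current of order zero. It is local, symmetric and multilinear in the $v_l$. We write $\|S\|$ for the mass measure of a current $S$ of order zero.

We use two facts from [BT1], [BT2] about locally bounded psh functions $w_l$. First, the local mass of $dd^cw_1\wedge\dots\wedge dd^cw_p$ is bounded in terms of local sup norms of the $w_l$ (the Chern-Levine-Nirenberg inequality). Second, $w_0\,dd^cw_1\wedge\dots\wedge dd^cw_p$ is weakly continuous under locally uniform limits and under decreasing limits within this class.

Our first lemma compares two currents on a set of tangency. Di Nezza and Trapani [DT] prove equality of Monge-Ampère measures on the contact set of a quasi-psh function with a barrier of bounded Laplacian. We need a statement in which both functions may have corners.

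**Lemma 1.** *Let $A$ be compact, let $\delta=\operatorname{dist}(\cdot,A)$, and let $\omega$ be an Osgood modulus. If $U,V\in\mathcal Q$ satisfy $|U-V|\le C\delta\,\omega(\delta)$ near $A$, then $\mathbf 1_A(dd^cU)^n=\mathbf 1_A(dd^cV)^n$.*

*Proof.* We have
$$\Theta:=(dd^cU)^n-(dd^cV)^n=dd^c\big((U-V)S\big),\qquad S=\sum_{l=0}^{n-1}(dd^cU)^l\wedge(dd^cV)^{n-1-l}.$$
For $0<r<r_0$, with $r_0$ small, choose a smooth function $0\le\chi_r\le1$ which equals $1$ near $\{\delta\le r/2\}$, is supported in $\{\delta<r\}$, and has $C^2$ norm $O(r^{-2})$. Put $b(r)=\|S\|(\{r/2<\delta<r\})$. For a test form $\phi$, moving $dd^c$ onto $\chi_r\phi$ gives
$$\Big|\int\chi_r\phi\wedge\Theta\Big|\le C_\phi\Big(r\,\omega(r)+\frac{\omega(r)b(r)}r\Big).$$
By Fubini's theorem,
$$\int_0^{r_0}b(r)\,\frac{dr}r\le(\log2)\,\|S\|(\{\delta<r_0\})<\infty.$$
If $\omega(r)b(r)/r\ge c>0$ for all small $r$, this would contradict the Osgood condition. So the right side of the estimate tends to zero along some sequence $r\to0$. The left side tends to $|\int_A\phi\wedge\Theta|$ by dominated convergence. ∎

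The next lemma is an iterated form of the valuation property of $(dd^c)^n$. That property comes from [B]; see [A], where the deduction is credited to Levenberg.

**Lemma 2.** *Let $U_1,\dots,U_q\in\mathcal Q$, and let $U_{(1)}\le\dots\le U_{(q)}$ be obtained by sorting their values at each point. Then $U_{(l)}\in\mathcal Q$, and $\sum_l(dd^cU_l)^n=\sum_l(dd^cU_{(l)})^n$.*

*Proof.* Sorting is achieved by a fixed finite sequence of steps, each replacing a pair by its minimum and maximum. So we may take $q=2$. Put $w=U_1-U_2$, $\alpha=dd^cw^+$, $\beta=dd^cw^-$ and $\gamma=dd^c\min(U_1,U_2)$.

The functions $(w-\epsilon)^+$ and $w^-$ have disjoint supports. Letting $\epsilon\downarrow0$, we see that every product containing $\alpha\wedge\beta$ vanishes. The difference of the two sums is
$$(\gamma+\alpha+\beta)^n+\gamma^n-(\gamma+\alpha)^n-(\gamma+\beta)^n,$$
and this polynomial is divisible by $\alpha\beta$. ∎

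The third lemma shows that mass can sit on a hypersurface only where the function fails to be differentiable across it. This is what allows us to work in the class $C^1$.

**Lemma 3.** *Let $U$ be continuous and psh, let $\psi=a-b$ with $a,b$ psh and $C^1$, and let $A\subset\{\psi=0\}$ be a Borel set. Suppose that for each $z_0\in A$ there is a vector $e$ with $d\psi(z_0)e\ne0$ such that*
$$\frac{U(z+se)-U(z)}s$$
*has a finite limit as $z\to z_0$ and $s\to0$, $s\in\mathbf R\setminus\{0\}$. Then $\mu=(dd^cU)^N$ puts no mass on $A$.*

*Proof.* Fix $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$, and set
$$\chi_\epsilon=\chi(\psi/\epsilon),\qquad W_\epsilon=\sqrt{\psi^2+\epsilon^2}+2(a+b).$$
The $W_\epsilon$ are psh and converge uniformly to $W_0$. Let $S$ be a closed positive current of bidimension $(1,1)$. The chain and product rules for $dd^c$ of smooth functions of $(z,\psi)$, wedged with $S$, follow by smoothing $a$ and $b$. They give
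$$dd^cW_\epsilon\wedge S\ \ge\ dd^c(a+b)\wedge S+\frac1{3\epsilon}\mathbf 1_{\{|\psi|\le\epsilon\}}\,d\psi\wedge d^c\psi\wedge S,\tag{5}$$
and consequently
$$|dd^c\chi_\epsilon\wedge S|\le C_0\,\epsilon^{-1}\,dd^cW_\epsilon\wedge S,\tag{6}$$
where $C_0$ depends only on $\chi$.

Fix $\eta>0$ and $z_0\in A$, and scale $e$ so that $d\psi(z_0)e=3$. Subtracting a real linear function from $U$ leaves $dd^cU$ unchanged, so we may assume that the limit in the hypothesis is zero. Put $U_\epsilon(z)=U(z+\epsilon e)$. On a small ball $B$ about $z_0$ we then have, for all small $\epsilon>0$,
$$|U_\epsilon-U|\le\eta\epsilon,\qquad 2\epsilon\le\psi(z+\epsilon e)-\psi(z)\le4\epsilon.$$

Let $\phi\in C_0^\infty(B)$ with $0\le\phi\le1$. Since $(dd^cU_\epsilon)^N$ is a translate of $\mu$,
$$\int\phi\chi_\epsilon\,(dd^cU_\epsilon)^N\le\mu\big(B\cap\{0<\psi<5\epsilon\}\big)\longrightarrow0.$$
On the other hand, $\int\phi\chi_\epsilon\,d\mu\to\int_{\{\psi=0\}}\phi\,d\mu$. Subtracting and integrating by parts, we get
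$$\int_{\{\psi=0\}}\phi\,d\mu=\lim_{\epsilon\to0}\int(U-U_\epsilon)\,dd^c(\phi\chi_\epsilon)\wedge S_\epsilon,$$
where $S_\epsilon=\sum_{l=0}^{N-1}(dd^cU)^l\wedge(dd^cU_\epsilon)^{N-1-l}$. The masses of $S_\epsilon$ and of $dd^cW_\epsilon\wedge S_\epsilon$ on $B$ are bounded.

Now expand $dd^c(\phi\chi_\epsilon)$. The term $\chi_\epsilon\,dd^c\phi$ contributes $O(\epsilon)$. By the Cauchy-Schwarz inequality and (5), the cross terms contribute at most
$$2\eta\sup|\chi'|\Big(\int d\phi\wedge d^c\phi\wedge S_\epsilon\Big)^{1/2}\Big(\int_{B\cap\{|\psi|\le\epsilon\}}d\psi\wedge d^c\psi\wedge S_\epsilon\Big)^{1/2}=O(\sqrt\epsilon).$$
By (6), the remaining term contributes at most $C_0\eta\int\phi\,dd^cW_\epsilon\wedge S_\epsilon$. This tends to $NC_0\eta\int\phi\,d\lambda$, where
$$\lambda=dd^cW_0\wedge(dd^cU)^{N-1}.$$

Thus $\mathbf 1_A\mu\le NC_0\eta\,\lambda$ on $B$. Neither $\lambda$ nor $C_0$ depends on $z_0$ or $\eta$. Covering $A$ by countably many such balls gives the same inequality everywhere, and we let $\eta\to0$. ∎

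For the next two propositions the $u_j$ are $C^1$ and quasi-psh, and we write $u_I=\max_{i\in I}u_i$. A superscript $\nu$ means that all the given functions have been convolved with the $\nu$-th term of a smooth, nonnegative, compactly supported approximate identity.

**Proposition 1.** *Let $S=dd^cv_1\wedge\dots\wedge dd^cv_p$, where $p\ge0$ and the $v_l$ are $C^1$ and quasi-psh.*

*(i) On $\Omega_I$, the currents $S^\nu\wedge T_I^\nu$ converge weakly to a current of order zero, denoted $S\wedge T_I$. It is independent of the smoothing, is carried by $M_I$, and is positive if the $v_l$ are psh. If the $v_l$ are $C^2$, it is the ordinary product.*

*(ii) Let $O_L=\{u_L>u_i\text{ for all }i\in I\setminus L\}$. On $\Omega_I$ we have*
$$S\wedge(dd^cu_I)^n=\sum_{\emptyset\ne L\subset I}\mathbf 1_{O_L}\,S\wedge\sigma_L^{n+1-|L|}\wedge T_L.\tag{7}$$

*(iii) If $j\notin I$, then $S\wedge T_I$ puts no mass on $M_{I\cup\{j\}}$.*

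*Proof.* The statements are local. We prove them together, for all $S$ and $n$, by induction on $k=|I|-1$. For $k=0$, (i) is the convergence theorem and (ii) is a tautology. The argument for (iii) below covers this case too.

Let $k\ge1$. On a relatively compact open subset of $\Omega_I$, the family $(u_i^\nu)_{i\in I}$ is smooth and transversal for large $\nu$. By (1), formula (7) holds for the smoothed functions. Its left side converges to $S\wedge(dd^cu_I)^n$.

We claim that each term with $L\ne I$ converges to the corresponding unsmoothed term. Write each quasi-psh function as a psh function minus $C|z|^2$. By multilinearity it suffices to treat $\mathbf 1_{O_L^\nu}Y^\nu$, where $Y^\nu=\tilde S^\nu\wedge T_L^\nu$ and $\tilde S$ is a product with $C^1$ psh potentials. By induction, these positive currents converge to a current $Y$ carried by $M_L$. By (iii) for $L$, the current $Y$ has no mass in $\Omega_I$ on the closed set
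$$Z=\bigcup_{i\in I\setminus L}\{u_i=u_L\}.$$
Off $Z$ the function $\mathbf 1_{O_L}$ is locally constant, and on each compact set disjoint from $Z$ it equals $\mathbf 1_{O_L^\nu}$ for large $\nu$. For compact $X\subset\Omega_I$, the upper limit of the trace of $Y^\nu$ on a compact neighborhood of $Z\cap X$ is at most the trace of $Y$ there, which is arbitrarily small for a small neighborhood. Hence $\mathbf 1_{O_L^\nu}Y^\nu\to\mathbf 1_{O_L}Y$, as claimed.

It follows that the term with $L=I$ also converges, with locally bounded mass, to a limit independent of the smoothing. For $n=k$ this term is $S^\nu\wedge T_I^\nu$. (If $k>N$, then $T_I^\nu=0$.) Positivity passes to the limit. The assertions on the support and on $C^2$ functions hold because $M_I^\nu\to M_I$ locally as $C^1$ graphs. This proves (i), and (ii) follows for every $n$.

For (iii), we may assume that $p+k\le N$ and that all the functions are psh, since adding $C|z|^2$ to every $u_i$ does not change $T_I$. Then (7) with $n=k$ gives
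$$0\le S\wedge T_I\le S\wedge(dd^cu_I)^k.$$
So the trace measure $S\wedge T_I\wedge(dd^c|z|^2)^{N-p-k}$ is dominated by $(dd^cU)^N$, where
$$U=|z|^2+u_I+v_1+\dots+v_p.$$
Let $z_0\in M_{I\cup\{j\}}$. By affine independence there is a vector $e$ such that the numbers $du_i(z_0)e$, $i\in I$, have a common value $c$, while $du_j(z_0)e\ne c$. A difference quotient of $u_I$ lies between the least and the greatest of the corresponding quotients of the $u_i$. In the direction $e$ it therefore tends to $c$ as $(z,s)\to(z_0,0)$. The other summands of $U$ are $C^1$. Thus Lemma 3 applies with $\psi=u_j-u_{i_0}$ and $A=M_{I\cup\{j\}}$. ∎

We now reduce an arbitrary family to transversal subfamilies. We borrow a standard device from convex geometry, the Euler characteristic: on the span of the indicator functions of polytopes there is a linear functional which takes the value $1$ on each nonempty polytope (see [KR]).

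**Proposition 2.** *Assume (a). Let $A$ be a compact set on which $J(z)=J$ and $\Delta(z)=\Delta$ are constant. For $\emptyset\ne\mathcal S\subset\Delta$, put $I(\mathcal S)=\bigcap_{I\in\mathcal S}I$. Then*
$$\mathbf 1_A(dd^cu)^n=\sum_{\mathcal S:\ I(\mathcal S)\ne\emptyset}(-1)^{|\mathcal S|-1}\,\mathbf 1_A(dd^cu_{I(\mathcal S)})^n.\tag{8}$$

*Proof.* Near $A$ we have $u=u_J$. Form two lists of index sets, with repetitions. The list $\mathcal L$ consists of $J$ and the nonempty $I(\mathcal S)$ with $|\mathcal S|$ even. The list $\mathcal L'$ consists of the nonempty $I(\mathcal S)$ with $|\mathcal S|$ odd.

For $a\in A$ we have $\bigcap_{I\in\mathcal S}P_I(a)=P_{I(\mathcal S)}(a)$, so inclusion-exclusion gives
$$\sum_{L\in\mathcal L}\mathbf 1_{P_L(a)}=\sum_{L\in\mathcal L'}\mathbf 1_{P_L(a)}.$$
Fix $x\in\mathbf C^N$ and put $h_L=\max_{i\in L}du_i(a)x$. The half-space $\{\xi:\xi(x)\ge s\}$ meets $P_L(a)$ exactly when $h_L\ge s$. Multiply the identity by the indicator of this half-space and take Euler characteristics. We find that for every $s$, the two lists have equally many entries with $h_L\ge s$. Hence they have the same length, and the numbers $(h_L)_{L\in\mathcal L}$ are a permutation of the numbers $(h_L)_{L\in\mathcal L'}$.

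Let $U_{(l)}$ and $V_{(l)}$ be the functions obtained by sorting $(u_L)_{L\in\mathcal L}$ and $(u_L)_{L\in\mathcal L'}$. Given $z$ near $A$, choose a nearest point $a\in A$, and put $x=z-a$ and $\delta=|x|$. Fix $j_0\in J$ and set $c=u_{j_0}(z)-du_{j_0}(a)x$. For $j\in J$ the function $u_j-u_{j_0}$ vanishes at $a$. So (a), on a compact neighborhood of $A$, gives
$$|u_j(z)-c-du_j(a)x|\le\delta\,\omega(\delta).$$
Therefore $|u_L(z)-c-h_L|\le\delta\,\omega(\delta)$ for all nonempty $L\subset J$. Sorting does not increase distances in the maximum norm, so
$$|U_{(l)}(z)-V_{(l)}(z)|\le2\delta\,\omega(\delta).$$
By Lemma 1, $(dd^cU_{(l)})^n$ and $(dd^cV_{(l)})^n$ agree on $A$. Summing over $l$ and applying Lemma 2 to both lists, we obtain (8). ∎

&nbsp;

**Proof of Theorem 1.** Partition $E$ into the finitely many Borel sets on which $J(z)$ and $\Delta(z)$ are constant. Let $A$ be a compact subset of one of them, with values $J$ and $\Delta$. In case (a), formula (8) holds by Proposition 2. In case (b) it holds because $\Delta=\{J\}$ and $u=u_J$ near $A$.

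Let $\emptyset\ne L\subset I\in\Delta$. Then $A\subset M_L$, so only the top term of (7), applied to $L$, is present on $A$:
$$\mathbf 1_A(dd^cu_L)^n=\mathbf 1_A\,\sigma_L^{n+1-|L|}\wedge T_L.$$
If $L\ne I$, then $A\subset M_{L\cup\{j\}}$ for $j\in I\setminus L$, and this current vanishes by Proposition 1(iii). The members of $\Delta$ all have the same cardinality, so this disposes of every term of (8) with $|\mathcal S|\ge2$. What remains is
$$\mathbf 1_A(dd^cu)^n=\sum_{I\in\Delta}\mathbf 1_A\,\sigma_I^{n+1-|I|}\wedge T_I,$$
which is the restriction of $(\star)$ to $A$.

If the $u_j$ are psh, all the terms are positive. Inner regularity then shows that they have locally finite mass in $E$ and that $(\star)$ holds.

In general, work locally and put $\tilde u_j=u_j+C|z|^2$, with $C$ so large that $dd^c\tilde u_j\ge dd^c|z|^2$. The sets $F_I$ and the currents $T_I$ are unchanged. Now $\sigma_I^{n+1-|I|}$ is a linear combination of monomials in $dd^c|z|^2$ and the $dd^c\tilde u_i$, $i\in I$. After multiplication by $\mathbf 1_{F_I}T_I$, each monomial is positive and is dominated by the $I$-th term of $(\star)$ for $(\tilde u_j)$. So the terms of $(\star)$ for $(u_j)$ have locally finite mass, and inner regularity applies again. ∎

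&nbsp;

**Proof of Theorem 2.** The plan is to average (1) in $t$ before passing to non-smooth functions. For $m=2$ this is analogous to the relation between Tanaka's formula and occupation densities in probability.

Write $\mathbf u=(u_1,\dots,u_m)$. For a continuous, compactly supported function $g$ on $\mathbf R^m$, define
$$G_I(x)=\int g(y-x)\,d\tau\prod_{j\notin I}dy_j,\qquad x\in\mathbf R^m,$$
where we integrate over all $y$ with $y_i=\tau\in\mathbf R$ for $i\in I$ and $y_j<\tau$ for $j\notin I$. The function $G_I$ is continuous.

The linear coordinates $\big(s_I(t),t_{i_0},(t_j)_{j\notin I}\big)$ on $\mathbf R^m$ have Jacobian $\pm1$. If $\rho_I(z)=s$, the substitution $y=\mathbf u(z)+t$ shows that the integral of $g(t)\mathbf 1_{E_I^t}(z)$ over $\{s_I(t)=s\}$, in the remaining coordinates, equals $G_I(\mathbf u(z))$. So whenever $R_I$ has a disintegration as in the theorem, Fubini's theorem gives
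$$\int g(t)\,\mathbf 1_{E_I^t}R_I^{s_I(t)}\,dt=G_I(\mathbf u)\,R_I.\tag{9}$$

Suppose first that the $u_j$ are $C^\infty$. The form $\Gamma_I$ vanishes off $\Omega_I$. The coarea formula therefore provides the disintegration, with $R_I^{s_I(t)}$ equal to the current $\sigma_I^{n+1-|I|}\wedge T_I$ of the family $(u_j+t_j)$. By Sard's theorem this family is transversal for almost every $t$. Thus (1) and (9) give
$$\int g(t)\,(dd^cu^t)^n\,dt=\sum_IG_I(\mathbf u)\,R_I.\tag{10}$$

Next let the $u_j$ be locally bounded and psh. Formula (10) is local, and it is unaffected by adding the same constant to all the $u_j$. So we may assume $u_j\ge0$ and choose smooth psh functions $u_j^\nu\downarrow u_j$. The left side of (10) passes to the limit by the convergence theorem and the Chern-Levine-Nirenberg inequality.

For the right side, note that every polynomial on $\mathbf R^m$ is a linear combination of powers $(\sum c_jx_j)^p$ with $c_j\ge0$. Composing such a power with $\mathbf u^\nu$ gives a decreasing sequence of psh functions. So if $G$ is a polynomial, $G(\mathbf u^\nu)R_I^\nu$ is a fixed linear combination of currents $w_0^\nu\,dd^cw_1^\nu\wedge\dots\wedge dd^cw_n^\nu$ to which the convergence theorem applies. It therefore tends to $G(\mathbf u)R_I$. Taking $G=1$, we see that $R_I$ is positive and that the $R_I^\nu$ have locally bounded mass. Uniform approximation by polynomials now gives the same convergence for $G=G_I$. This proves (10) in general.

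To construct the disintegration, apply (10) to the subfamily $(u_i)_{i\in I}$ with $g(t)=\gamma(s_I(t))\beta(t_{i_0})$. Here $\gamma,\beta\ge0$ are continuous with compact support, and $\int\beta=1$. Then $G_I(\mathbf u)=\gamma(\rho_I)$, and the other terms are positive. Since $u^t-\max_jt_j$ is locally bounded uniformly in $t$, so are the local masses of $(dd^cu^t)^n$. For compact $X\subset E$ we obtain
$$\int_X\gamma(\rho_I)\,d\|R_I\|\le C_X\int\gamma(s)\,ds.$$
Thus the image of $\mathbf 1_X\|R_I\|$ under $\rho_I$ has bounded density. The disintegration theorem for measures gives the currents $R_I^s$, with locally bounded mass, and their uniqueness.

Now (9) and (10) both hold for all $g$. So the two sides of (3), evaluated on a fixed test form, agree for almost every $t$. Using a countable dense set of test forms, we obtain (3).

Finally, (10) extends by monotone convergence to continuous integrable $g\ge0$. As in the Gumbel-max construction of statistics, take the probability densities
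$$g(t)=\prod_j\epsilon^{-1}f(t_j/\epsilon),\qquad f(y)=\exp(-y-e^{-y}).$$
With $k=|I|-1$ and $Z=\sum_je^{u_j/\epsilon}$, integration in the $y_j$ gives
$$G_I(\mathbf u)=\epsilon^{-k}\prod_{i\in I}e^{u_i/\epsilon}\int_{\mathbf R}e^{-(k+1)\tau}\exp(-Ze^{-\tau})\,d\tau=\frac{k!}{\epsilon^k}\prod_{i\in I}p_i^\epsilon.$$
The map $t\mapsto(dd^cu^t)^n$ is weakly continuous, with uniformly bounded local mass. Hence the left side of (10) tends to $(dd^cu)^n$ as $\epsilon\downarrow0$, and (4) follows. ∎

&nbsp;
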